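\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Apply}{\mathit{Apply}}
\newcommand{\ini}{\mathit{initials}}
\newcommand{\infinite}{\mathit{inf}}
\newcommand{\diverg}{\mathit{divergences}}
\newcommand{\failures}{\mathit{failures}}
\newcommand{\reward}{\mathit{reward}}
\newcommand{\demand}{\mathit{demand}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\rleq}{\sqsubseteq_{\mathrm{reward}}}
\newcommand{\nnleq}{\sqsubseteq_{+\mathrm{reward}}}
\newcommand{\fpleq}{\sqsubseteq_{\text{fp-reward}}}
\newcommand{\mayrleq}{\sqsubseteq^{\mathrm{may}}_{\mathrm{reward}}}

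\title{Characterising Reward Testing with One Family of Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Glabbeek characterised the reward testing preorder on CCS processes by divergence traces,
infinite traces and failures. This paper gives a simpler proof. Admitting the internal action in
failure pairs merges the three ingredients into one set, which says exactly which paths of a test
can occur in a computation. Both directions of the theorem follow from this fact, using a single
family of tests.
\end{abstract}

\section*{Introduction}

A testing preorder \cite{DH84} lets a process $Q$ replace a process $P$ when no test shows $Q$ to be
worse. In the \emph{reward testing} of Van Glabbeek \cite{vG19}, the actions of a test earn rewards
or incur penalties, and processes are compared by the total. A test can thus charge for a request and
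refund the charge when the request is answered. This makes reward testing sensitive to conditional
liveness properties, which may and must testing can both miss.

The main theorem of \cite{vG19} says that $Q$ may replace $P$ iff $P$ has all divergence traces,
infinite traces and failures of $Q$, where a divergence counts as a failure too. Its proof has three
cases in each direction. One direction employs three families of tests, each needing its own
inspection of computations. The other rebuilds a computation in three ways, depending on whether the
process and the test run forever.

The proof given here replaces these six arguments by the answer to one question:
\begin{quote}\it
which paths of a test can occur when it is run against a given process?
\end{quote}
A path of a test requires the process to supply a matching trace. If the path is finite, the process
must moreover keep the test from continuing. It can do so by refusing what the test offers, or by
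diverging; when the test offers the internal action $\tau$, only divergence will do. So a path
demands just one failure pair, provided that $\tau$ may occur in such pairs and traces may be
infinite. This is Lemma~\ref{lem:paths}. One direction of the theorem is then immediate. For the other
it suffices to write down a test whose unique worst path demands a given pair.

Section~\ref{sec:testing} recalls the definitions and Section~\ref{sec:main} contains the whole
proof, which assumes no earlier results and no finiteness conditions.
Sections~\ref{sec:weaker}--\ref{sec:liveness} derive further results of \cite{vG19} from the same lemma.

\section{Reward testing for CCS}\label{sec:testing}

CCS \cite{Mi90} has a set $\A$ of \emph{visible actions}, each $a\in\A$ having a complement
$\bar a\in\A$ with $\bar{\bar a}=a$, and an \emph{internal action} $\tau\notin\A$. Let
$\Act:=\A\cup\{\tau\}$. I put $\bar\tau:=\tau$, and complement sets and sequences of actions
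elementwise. \emph{Processes} $P,Q,R$ are closed CCS expressions; as in \cite{vG19}, sums and recursive
specifications may be infinite. A \emph{reward test} $T$ is formed in the same way from actions
$\alpha^r$, with $\alpha\in\Act$ and a \emph{reward} $r\in\mathbb{R}$. Negative rewards are called
\emph{penalties}.

Little of the operational semantics is needed. The test $\sum_{i\in I}\alpha_i^{r_i}.T_i$ has just the
transitions labelled $\alpha_i,r_i$ to $T_i$, and the empty sum is written $\mathbf 0$. A recursively
defined test has the transitions of its defining expression. Finally, the $\tau$-transitions of a
parallel composition $T|P$ are those given by the rules
\begin{equation}\label{eq:rules}
\frac{T\xrightarrow{\tau,r}T'}{T|P\xrightarrow{\tau,r}T'|P}
\qquad\qquad
\frac{T\xrightarrow{\bar a,r}T'\quad P\xrightarrow{a}P'}{T|P\xrightarrow{\tau,r}T'|P'}
\qquad\qquad
\frac{P\xrightarrow{\tau}P'}{T|P\xrightarrow{\tau,0}T|P'}\;.
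\end{equation}

A \emph{path} of a process or test is a sequence of consecutive transitions, or \emph{steps}, starting
there; it may be empty, finite or infinite. Its \emph{trace} is the sequence of its visible actions, an
element of $\A^*\cup\A^\infty$. If its steps carry rewards $r_1,r_2,\dots$, the \emph{reward} of the
path is their sum when it is finite, and
$\liminf_{m\to\infty}\sum_{i=1}^m r_i\in\mathbb{R}\cup\{-\infty,\infty\}$
otherwise.\footnote{This is how I read the operator written $\inf_{n\to\infty}$ in \cite{vG19}.}

\begin{definition}[\cite{vG19}]
A \emph{computation} of $T|P$ is a path of $\tau$-transitions that is infinite or ends in a state
without $\tau$-transitions. The rewards of the computations of $T|P$ form the set $\Apply(T,P)$ of
\emph{outcomes}. Write $P\rleq Q$ if for every reward test $T$ and every $q\in\Apply(T,Q)$ there is a
$p\in\Apply(T,P)$ with $p\leq q$.
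\end{definition}

\section{Characterising reward testing}\label{sec:main}

Let $\ini(P)\subseteq\Act$ be the set of actions, $\tau$ included, that label transitions leaving $P$,
and likewise for tests. Say that $P$ \emph{refuses} a set $X\subseteq\Act$ if $\tau\notin X$ and
$\ini(P)\cap(X\cup\{\tau\})=\emptyset$. So a set containing $\tau$ is never refused. By
(\ref{eq:rules}),
\begin{equation}\label{eq:stuck}
T|P \text{ has no $\tau$-transition} \quad\Leftrightarrow\quad P \text{ refuses } \overline{\ini(T)}.
\end{equation}

\begin{definition}\label{df:failures}
The characterisation in \cite{vG19} is stated in terms of the following sets.
\begin{itemize}\setlength{\itemsep}{0pt}
\item $\infinite(P)$ contains the $w\in\A^\infty$ that are the trace of a path of $P$.
\item $\diverg(P)$ contains the $w\in\A^*$ that are the trace of an infinite path of $P$.
\item $\failures(P)$ contains the pairs $\pair wX$, with $w\in\A^*$ and $X\subseteq\A$, such that a path
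  of $P$ with trace $w$ ends in a state refusing $X$.
\item $\failures_d(P):=\failures(P)\cup\{\pair wX\mid w\in\diverg(P),\ X\subseteq\A\}$.
\end{itemize}
\end{definition}

\noindent
I replace them by one set.

\begin{definition}\label{df:F}
$\F(P)$ contains the pairs $\pair wX$, with $w\in\A^*\cup\A^\infty$ and $X\subseteq\Act$, such that $P$
has a path with trace $w$ that is infinite or ends in a state refusing $X$.
\end{definition}

\noindent
Comparing the two definitions gives
\begin{equation}\label{eq:table}
\pair wX\in\F(P)\quad\Leftrightarrow\quad
\begin{cases}
w\in\infinite(P) & \text{if $w$ is infinite,}\\
w\in\diverg(P) & \text{if $w$ is finite and $\tau\in X$,}\\
\pair wX\in\failures_d(P) & \text{if $w$ is finite and $\tau\notin X$.}
\end{cases}
\end{equation}

Each step of a computation of $T|P$ is derived by one of the rules (\ref{eq:rules}). Choosing such
derivations and collecting their premises yields a path of $T$ and a path of $P$. I call the former a
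\emph{projection} of the computation. For any path $\rho$ of $T$, with trace $v$, let
\[
\demand(\rho):=\begin{cases}
\pair{\bar v}{\overline{\ini(T')}} & \text{if $\rho$ ends in $T'$,}\\
\pair{\bar v}{\emptyset} & \text{if $\rho$ is infinite.}
\end{cases}
\]

\begin{lemma}\label{lem:paths}
A path $\rho$ of $T$ is a projection of a computation of $T|P$ iff $\demand(\rho)\in\F(P)$. Moreover,
\[
\Apply(T,P)=\{\reward(\rho)\mid \rho \text{ is a path of $T$ with } \demand(\rho)\in\F(P)\}.
\]
\end{lemma}

\begin{proof}
Let $\demand(\rho)=\pair wX$. I claim that $\rho$ is a projection iff
\begin{equation}\tag{$*$}\label{eq:star}
\text{$P$ has a path $\pi$ with trace $w$ that, if $\rho$ and $\pi$ are both finite, ends in a state refusing $X$.}
\end{equation}
A computation with projection $\rho$ provides such a $\pi$, by (\ref{eq:rules}) and (\ref{eq:stuck}).
Conversely, given $\pi$, synchronise the $i$-th visible steps of $\rho$ and $\pi$, for each $i$, and
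interleave their $\tau$-steps, taking turns when both have one pending. This uses all steps of both
paths. The resulting path of $T|P$ is infinite if $\rho$ or $\pi$ is, and otherwise has no
$\tau$-transition at its end, by (\ref{eq:stuck}). So it is a computation with projection $\rho$.

For finite $\rho$, (\ref{eq:star}) is the definition of $\pair wX\in\F(P)$. For infinite $\rho$ it only
asks for a path with trace $w$. This is equivalent to $\pair w\emptyset\in\F(P)$, since a finite path
can be prolonged by $\tau$-steps, either forever or until it reaches a state refusing $\emptyset$.

Finally, the rewards along a computation are those along its projection, with zeros inserted. That
merely repeats partial sums, so both have the same reward.
\end{proof}

\begin{theorem}[{\cite[Theorem 1]{vG19}}]\label{thm:main}
For all CCS processes $P$ and $Q$,
\[
P\rleq Q\quad\Leftrightarrow\quad
\begin{array}[t]{@{}r@{~\supseteq~}l@{}}
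\diverg(P) & \diverg(Q)\ \wedge\\
\infinite(P) & \infinite(Q)\ \wedge\\
\failures_d(P) & \failures_d(Q).
\end{array}
\]
\end{theorem}

\begin{proof}
By (\ref{eq:table}), the right-hand side says that $\F(P)\supseteq\F(Q)$.

\smallskip\noindent
``$\Leftarrow$'': By Lemma~\ref{lem:paths}, $\Apply(T,P)\supseteq\Apply(T,Q)$ for every $T$.

\smallskip\noindent
``$\Rightarrow$'': Let $\pair wX\in\F(Q)$, where $w=a_1a_2\cdots$ has length $n\leq\infty$. If
$n=\infty$ then $X$ is irrelevant, so take $X=\emptyset$. Consider the test $T_0$ specified by
\begin{equation}\label{eq:test}
T_i:=\bar a_{i+1}^{\,-1}.T_{i+1}\quad(0\leq i<n),
\qquad\qquad
T_n:=\sum_{\alpha\in X}\bar\alpha^{\,1}.\mathbf 0\quad(\text{if } n<\infty).
\end{equation}
Its \emph{spine}, the path consisting of the $n$ penalised steps, has demand $\pair wX$ and reward
$-n$. Every other path stops earlier or goes one step further, and so has a higher reward. By
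Lemma~\ref{lem:paths}, $\Apply(T_0,R)$ therefore contains an outcome $\leq -n$ iff $\pair wX\in\F(R)$.
It contains one for $R=Q$, and hence, as $P\rleq Q$, also for $R=P$.
\end{proof}

\section{Weaker notions of reward testing}\label{sec:weaker}

The preorders $\nnleq$ and $\fpleq$ of \cite{vG19} are defined like $\rleq$, but admit only tests
without penalties, and tests with finitely many penalties on each path, respectively. For
$k\in\mathbb N$ let
\[
\F_k(P):=\F(P)\cup\{\pair wX\mid w\text{ has a prefix in $\diverg(P)$ of length}\geq k\},
\]
and let $\F_d(P):=\bigcap_k\F_k(P)$. When $\F_0(P)$ is split up as in (\ref{eq:table}), one obtains the
sets $\infinite_\bot(P)$, $\diverg_\bot(P)$ and $\failures_\bot(P)$ of \cite{vG19}, which allow
arbitrary behaviour after a divergence. For $\F_d(P)$ only the first line of (\ref{eq:table}) changes:
$\infinite(P)$ becomes $\infinite_d(P)$, which also contains the sequences with infinitely many
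prefixes in $\diverg(P)$. So the following statement combines Theorems 3 and 2 of \cite{vG19}.

\begin{theorem}\label{thm:weaker}
(a) $P\nnleq Q$ iff $\F_0(P)\supseteq\F_0(Q)$.\quad (b) $P\fpleq Q$ iff $\F_d(P)\supseteq\F_d(Q)$.
\end{theorem}

\begin{proof}
``$\Rightarrow$'': Given $k$ and a pair $\pair wX$, with $X=\emptyset$ if $w$ is infinite, modify
(\ref{eq:test}) by taking
\[
T_i:=\bar a_{i+1}^{\,0}.T_{i+1}+\tau^1.\mathbf 0\qquad(k\leq i<n).
\]
Each path now has at most $k$ penalties. The least reward of a path is $-\min(k,n)$. It is attained
just by the spine, the path that performs $\bar w$ through the states $T_i$, and by its prefixes
ending in $T_i$ with $k\leq i<n$. The demand of such a prefix is
$\pair{a_1\cdots a_i}{\{a_{i+1},\tau\}}$, which lies in $\F(R)$ iff $a_1\cdots a_i\in\diverg(R)$.
Note that $w\in\diverg(R)$ already implies $\pair wX\in\F(R)$. So by Lemma~\ref{lem:paths} this least
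reward is in $\Apply(T_0,R)$ iff $\pair wX\in\F_k(R)$. Hence $\F_k(P)\supseteq\F_k(Q)$, for $k=0$ in
(a), and for all $k$ in (b).

\smallskip\noindent
``$\Leftarrow$'': Let $\rho$ be a path of an admitted test with $\demand(\rho)=\pair wX\in\F(Q)$. By
Lemma~\ref{lem:paths} it suffices to find a path of this test with demand in $\F(P)$ and no higher
reward. Let $k$ count the visible steps of $\rho$ up to and including its last penalty, with $k=0$ if
there is no penalty. In both (a) and (b), $\pair wX\in\F_k(P)$. If $\pair wX\in\F(P)$, take $\rho$
itself. Otherwise $w$ has a proper prefix in $\diverg(P)$, of some length $j\geq k$. Cut $\rho$ just
before its $(j{+}1)$-th visible step. What remains has its demand in $\F(P)$, and no penalty has been
removed.
\end{proof}

\section{Reward may testing}\label{sec:may}

Write $Q\mayrleq P$ if for every reward test $T$ and every $q\in\Apply(T,Q)$ there is a
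$p\in\Apply(T,P)$ with $p\geq q$. The next result contains Theorem 6 of \cite{vG19}. Its proof needs no
restriction to tests whose sums of rewards converge.

\begin{corollary}
$P\rleq Q$ iff $Q\mayrleq P$ iff $\Apply(T,P)\supseteq\Apply(T,Q)$ for all reward tests $T$.
\end{corollary}

\begin{proof}
The third statement implies the other two, and by Lemma~\ref{lem:paths} it follows from
$\F(P)\supseteq\F(Q)$. The first statement implies this inclusion by Theorem~\ref{thm:main}. So does
the second, by the same argument with the signs in (\ref{eq:test}) reversed, which makes the spine the
unique path of highest reward.
\end{proof}

\section{Conditional liveness properties}\label{sec:liveness}

The \emph{complete traces} of $P$ are the traces of its paths that are infinite or end in a state
without transitions. A \emph{conditional liveness property} \cite{vG10}, given by $C,G\subseteq\A^*$,
requires that each complete trace with a prefix in $C$ has one in $G$. In classical testing
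\cite{DH84}, a test has success states instead of rewards. A process \emph{may} (\emph{must}) pass it
if in some (every) computation the test visits a success state. One writes
$P\sqsubseteq_{\rm may}Q$ ($P\sqsubseteq_{\rm must}Q$) if $Q$ may (must) pass each test that $P$ may
(must) pass.

\begin{corollary}[\cite{vG19}]
If $P\rleq Q$, then $Q$ has every conditional liveness property of $P$, and
$P\sqsubseteq_{\rm must}Q$ and $Q\sqsubseteq_{\rm may}P$. Reward testing moreover separates some
processes that are both may- and must-equivalent.
\end{corollary}

\begin{proof}
Let $\F(P)\supseteq\F(Q)$. As $w$ is a complete trace of $R$ iff $\pair w\A\in\F(R)$, each complete
trace of $Q$ is one of $P$. The first part of Lemma~\ref{lem:paths} does not involve rewards, so it
applies to classical tests $T$. It shows that each projection of a computation of $T|Q$ is also a
projection of one of $T|P$, and success depends on the projection only.

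For the last claim take the processes $P:=\tau.P+c.g.\mathbf 0$ and
$Q:=\tau.Q+c.\mathbf 0+c.g.\mathbf 0$ of \cite[Example 2]{vG19}. They have the same finite traces, so
they may pass the same tests. Both can diverge at once, so they must pass only the tests that start in
a success state. Yet $\pair c{\{g\}}\in\F(Q)\setminus\F(P)$.
\end{proof}

\section{Related work}

The results proved above are due to Van Glabbeek \cite{vG19}, whose proof of Theorem~\ref{thm:main} is
the only earlier one I know. Several ingredients are taken from that paper: splitting and merging
computations, the observation that the reward depends on the path of the test only, and the
correspondence between finite traces and pairs $\pair w\emptyset$. So are the devices of following a
penalty by a refund and of adding the summands $\tau^1.\mathbf 0$ in Theorem~\ref{thm:weaker}. An
argument that keeps the path of the test and exchanges that of the process recurs in
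\cite[Section 10]{vG22}, where reward testing of I/O automata is characterised by fair traces.

Failure pairs originate in CSP \cite{BHR84}. The three inclusions of Theorem~\ref{thm:main} form the
\emph{nondivergent failures divergences} preorder of Kaivola \& Valmari \cite{KV92}, and those of
Theorem~\ref{thm:weaker}(b) go back to Puhakka \cite{Pu01}. The closest relative of
Definition~\ref{df:F} is the set $\F^{\it Pr}$ of failure pairs with finite or infinite traces in
\cite{vG23}, a paper that builds on the fair failures of Vogler \cite{Vo02}. It corresponds to the part
of $\F(P)$ with $\tau\notin X$, which does not tell deadlock from divergence.

What I add is the use of $\tau\in X$ to record divergence. It assigns a demand also to a path that
stops while the test can still move internally. This makes Lemma~\ref{lem:paths} an equivalence for
all paths of all tests, so that it serves both directions of the theorem and the single family
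(\ref{eq:test}) suffices.

\section{Conclusion}

I reduced the characterisation of reward testing to one formula, which computes the outcomes of a test
from its own paths and the set $\F(P)$. The formula is monotone in $\F(P)$, and on the tests
(\ref{eq:test}) it recovers $\F(P)$. The distinction between divergence traces, infinite traces and
failures is needed only to translate the result back into its original form. Nothing about the syntax
of the tested processes was used, so the proof applies to the states of any labelled transition system
over $\Act$.

\end{document}
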